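\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dgr}{\mathrm{d_{gr}}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Hull}{\overline{\mathrm{Ball}}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\F}{\mathcal{F}}

\title{\bf Pioneer points on the uniform infinite planar quadrangulation: Laws of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Curien showed that the first $n$ pioneer points of the simple random walk on the uniform infinite planar quadrangulation (UIPQ) reach distance $n^{1/3}$, up to unspecified powers of $\log n$. We find the exact order of the almost sure fluctuations. The upper envelope is a deterministic multiple of $n^{1/3}(\log\log n)^{2/3}$ and the lower envelope is a deterministic multiple of $n^{1/3}(\log\log n)^{-1/3}$. The proof gives tail bounds valid for every peeling algorithm.
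\end{abstract}

\section*{Introduction}

This paper determines how far the pioneer points of a random walk on the UIPQ can stray from their typical scale. The UIPQ, denoted by $Q_\infty$, is the local limit of uniform rooted planar quadrangulations with a large number of faces \cite{Kri05}. It has one end. We write $\rho$ for the origin of its root edge and $\dgr$ for its graph distance. The \emph{hull} of a finite union of closed faces is obtained by adding the finite components of its complement.

Given $Q_\infty$, let $(X_n)_{n\ge0}$ be a simple random walk started at $\rho$. We call $X_n$ a \emph{pioneer point} if it lies on the boundary of the hull of the faces incident to $X_0,\dots,X_{n-1}$. Let $P_0=\rho,P_1,P_2,\dots$ be the successive pioneer points, and put
\[
M_n=\max_{0\le k\le n}\dgr(\rho,P_k).
\]
The main theorem of Benjamini and Curien \cite{BC13} says that, for some $\kappa>0$, almost surely
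\[
n^{1/3}\log^{-\kappa}n\le M_n\le n^{1/3}\log^{\kappa}n\qquad\text{for all large }n .
\]
They left the true size of the corrections open. Curien and Marzouk \cite{CM19} later proved that $n$ steps of any peeling exploration reveal, with high probability, a region squeezed between two hulls of balls with radii of order $n^{1/3}$, and they applied this to pioneer points. Theirs is a tightness statement, and it gives no almost sure envelope. We identify both envelopes.

\begin{thm}[Main result]\label{main}
There are deterministic constants $\alpha,\beta\in(0,\infty)$ such that almost surely
\[
\limsup_{n\to\infty}\frac{M_n}{n^{1/3}(\log\log n)^{2/3}}=\alpha
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{M_n}{n^{1/3}(\log\log n)^{-1/3}}=\beta .
\]
\end{thm}

The two exponents come from the following deviation estimates.

\begin{thm}[Tails]\label{tails}
There are constants $c,C\in(0,\infty)$ such that for all $n\ge1$ and $\lambda\ge1$:
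\begin{enumerate}[(i)]
\item $\PP(M_n\ge\lambda n^{1/3})\le C\exp(-c\lambda^{3/2})$;
\item $\PP(M_n\ge\lambda n^{1/3})\ge \exp(-C\lambda^{3/2})$, provided that $\lambda\le cn^{2/3}$;
\item $\PP(M_n\le n^{1/3}/\lambda)\le C\exp(-c\lambda^{3})$.
\end{enumerate}
Moreover, (iii) is sharp in the following sense. There is a set $J\subset\mathbb N$ of positive lower density such that $\PP(M_{Nt/2}\le Ct^{1/3})\ge e^{-CN}$ for all $t=2^j$ with $j\in J$ and all integers $1\le N\le\sqrt j$.
\end{thm}

Since $M_n\le 2n$, the range in (ii) is optimal up to the constant. Parts (i)--(iii) will be proved for every peeling algorithm.

In these statements time is counted in pioneer points. When it is counted in steps of the walk, the displacement exponent is $1/4$ on the loopless uniform infinite triangulation, by Gwynne--Miller \cite{GM21} and Gwynne--Hutchcroft \cite{GH20}. We do not use those results.

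\medskip
Here is an outline of the proof. As in \cite{BC13}, we peel the map along the walk, so that pioneer points correspond to peeling steps. The logarithms in \cite{BC13} come from bounds that hold simultaneously at all places and times. To avoid them, we estimate the expected number of faces that one peeling step brings closer to the explored region. It follows that crossing a layer of width $s$ takes at least of order $s^3$ steps with probability $1/2$, whatever the algorithm and the past. Chaining layers gives (i). For (ii) and (iii) we quantify an idea of \cite{CM19}: a peeling process accumulates volume near the faces that it reveals.

The finiteness of $\beta$ is the hardest part, and there we use the walk itself. We must produce $Nr^3$ pioneer points within distance $O(r)$ of the origin at cost $e^{-O(N)}$. We glue $N$ hulls of walks of scale $r$ end to end, and ask the rest of the map to provide shortcuts between all of them. A prefix-free selection ensures that each hull costs only a constant factor, although we know the total weight of such hulls only roughly.

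Section \ref{s:peel} sets up the peeling process and Section \ref{s:trees} contains the estimates that rely on labeled trees. Section \ref{s:geo} bounds the speed of an arbitrary peeling, and Section \ref{s:slow} constructs slow walks. The theorems are proved in Section \ref{s:proofs}, and Section \ref{s:comments} lists some questions.

\paragraph{Notation.} The constants $c,C\in(0,\infty)$ may change from line to line and never depend on the peeling algorithm. We write $\asymp$ for equality up to such constants. The letter $\Lambda$ stands for a large constant chosen within an argument. The distance to a face is the distance to its nearest vertex, and $|q|$ is the number of inner faces of $q$. Finally, $\Ball(r)$ is the union of the faces of $Q_\infty$ at distance less than $r$ from $\rho$, and $\Hull(r)$ is its hull.

\section{The peeling process}\label{s:peel}

\subsection{Spatial Markov property}

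The facts recalled here can be found in \cite{BC13,AC15,CLG17}. A \emph{disk} of half-perimeter $p$ is a quadrangulation with a simple boundary of length $2p$. For $p=1$ we allow the trivial disk, which is a single edge. The number of such disks that are rooted on the boundary and have $n$ inner vertices, hence $n+p-1$ faces, is
\begin{equation}\label{count}
3^{n-1}\frac{(3p)!}{p!(2p-1)!}\,\frac{(2n+3p-3)!}{n!(n+3p-1)!}\ \underset{n\to\infty}{\sim}\ 54^p\,h(p)\,12^nn^{-5/2}.
\end{equation}
With weight $12^{-n}$, their total mass is $54^pz(p)$. Here
\[
h(p)=54^{-p}\frac{8^{p-1}(3p)!}{3\sqrt\pi\,p!(2p-1)!}\asymp p^{1/2},
\qquad
z(p)=54^{-p}\frac{8^p(3p-3)!}{3(p-1)!(2p)!}\asymp p^{-5/2},
\]
and $0<h(p+1)-h(p)\le Cp^{-1/2}$. Let $D_p$ be the \emph{free disk}, sampled according to these weights. Let $D_p^\infty$ be the UIPQ of the $2p$-gon. Both laws are invariant under re-rooting along the boundary. Gluing the two boundary edges of $D_1^\infty$ gives $Q_\infty$.

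Gwynne and Miller \cite[Theorem 1.4]{GM19} proved that $D_p$, with distances divided by $\sqrt{2p}$, with the degree measure divided by $18p^2$, and with its boundary path, converges in law to the free Brownian disk. The limit is compact and its measure has full support. Hence $\operatorname{diam}(D_p)/\sqrt p$ is tight, and for all $p\ge1$
\begin{equation}\label{GM}
\PP\big(\text{at least $cp^2$ faces of $D_p$ lie within distance $\sqrt p/2$ of the root vertex}\big)\ge c .
\end{equation}
By \eqref{count}, the probability that $D_p$ has $n$ inner vertices is at most $Cp^3n^{-5/2}$. So the variables $|D_p|/p^2$ are uniformly integrable, and $\EE|D_p|\asymp p^2$.

To \emph{peel} a boundary edge is to reveal the face incident to it, or to find that the disk is trivial. This face has $j\in\{0,1,2\}$ new vertices, each adjacent to an endpoint of the edge. It leaves $3-j$ holes, whose half-perimeters add up to $p+1$. The \emph{main} hole is the infinite one in $D_p^\infty$, and one of largest perimeter in $D_p$. The others are \emph{side} holes. A given outcome, with side holes of half-perimeters $(\ell_i)$ and main hole of half-perimeter $p'=p+1-\sum\ell_i$, has probability
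\begin{equation}\label{step}
q\,\frac{z(p')}{z(p)}\ \text{ in }D_p,\qquad q\,\frac{h(p')}{h(p)}\ \text{ in }D_p^\infty,\qquad\text{where } q=54\cdot12^{-j}\prod_i z(\ell_i).
\end{equation}
The weights $q$ form the law of a peeling step in the half-plane, which we call a \emph{half-plane step}. Under this law, $\xi=1-\sum\ell_i$ is centered, $\PP(\xi=1)=3/8$ and $\PP(\xi=-k)\asymp k^{-5/2}$.

We record two consequences of \eqref{step}, valid in both $D_p$ and $D_p^\infty$. First, a step creates on average at most $C\ell^{-5/2}$ side holes of half-perimeter $\ell$. Second, it removes a prescribed endpoint of the peeled edge from the boundary of the main hole with probability at least $1/9$. To see this, take $j=1$ and $\ell_1=1$, and break a tie in favor of the hole that avoids this endpoint.

An \emph{exploration} repeatedly either peels an edge of a hole or uncovers a finite hole entirely. Its choices may depend on what it has seen, on which hole is infinite, and on randomness independent of the map. The spatial Markov property says that at any finite stopping time, given the past, the remaining holes are filled independently. The finite ones contain free disks and the infinite one contains a UIPQ of a polygon.

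\subsection{The peeling algorithm}

A \emph{peeling process} of $D_p^\infty$ is an exploration that uncovers every side hole at once. We denote by $f_n$ the face revealed at step $n$, by $Q_n$ the region explored after $n$ steps, and by $L_n$ the half-perimeter of its hole. By \eqref{step}, $(L_n)$ is the $h$-transform of the walk with steps $\xi$, killed when it leaves $\{1,2,\dots\}$. It moves upwards by unit steps only, and it hits every level above its starting point. Therefore, for $1\le a<b$,
\begin{equation}\label{ruin}
\text{the $\xi$-walk started at $a$ hits $b$ before $(-\infty,0]$ with probability } h(a)/h(b).
\end{equation}

\begin{lemma}\label{perim}
The following bounds hold uniformly in $p$.
\begin{enumerate}[(i)]
\item $\EE[L_{n+1}^{3/2}-L_n^{3/2}\mid L_n]\le C$.
\item The expected number of visits of $(L_n)$ to $\ell$ is at most $C\sqrt\ell$. Consequently, if $I$ is any random set of at most $m$ times, then
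\[
\EE\sum_{n\in I}L_n^{-1}\le Cm^{1/3},\qquad\text{and}\qquad \PP\big(\#\{n:L_n\le\ell\}\ge m\big)\le Ce^{-cm\ell^{-3/2}}.
\]
\item If $p=1$, then $\PP(\max_{i\le n}L_i\ge\ell)\le C\sqrt\ell\,\exp(-\ell n^{-2/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Set $h=0$ on $(-\infty,0]$. Then $|h(\ell+k)/h(\ell)-1|\le C\min(|k|/\ell,1)$ for $k\le1$. Since $\xi$ is centered, the increment of the chain from $\ell$ has mean at most $C\ell^{-1/2}$. Its second moment is at most $C\ell^{1/2}$. Now use $(1+x)^{3/2}\le1+\frac32x+x^2$ for $x\ge-1$.

(ii) From $\ell$, the chain moves to $\ell+1$ with probability at least $3/8$. By \eqref{ruin}, it then hits $\ell+b$ before $[1,\ell]$ with probability
\[
\frac{h(1)}{h(b)}\frac{h(\ell+b)}{h(\ell+1)}\ge\frac{h(1)}{h(\ell+1)}
\]
for every $b$. So each visit is the last one with probability at least $c/\sqrt\ell$. The first consequence follows by treating the levels below and above $m^{2/3}$ separately. The expected time spent in $[1,\ell]$ is at most $C\ell^{3/2}$ from any starting point, so the Markov property gives the second.

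(iii) We have $\EE e^{\theta\xi}\le\exp(C\theta^{3/2})$ for $0<\theta\le1$. Apply Doob's inequality to the $\xi$-walk with $\theta=n^{-2/3}$. The change of measure at the hitting time costs a factor $C\sqrt\ell$.
\end{proof}

\subsection{Peeling by layers}

In a disk, let $B_0$ be the boundary, and let $B_{j+1}$ be the union of $B_j$ and all faces that share a vertex with it. The set $B_j$ can be revealed by an exploration, and its vertices are within distance $2j$ of the boundary. The boundaries of the holes of $B_{j+1}$ have no vertex in $B_j$. Thus a face outside $B_{j+s}$ is at distance at least $s$ from $B_j$.

We also use a version that follows only the main hole. A \emph{stage} consists in marking all vertices on the boundary of the main hole, and then peeling edges at marked vertices until none remains on that boundary. Let $Y_j$ be the half-perimeter of the main hole after $j$ stages, or $0$ if it has been closed. In $D_p^\infty$, this hole is the infinite hole of $B_j$.

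\begin{lemma}\label{stages}
\begin{enumerate}[(i)]
\item The expected number of steps in the first $s$ stages is at most $Cps$ in $D_p$, and at most $C(ps+s^3)$ in $D_p^\infty$.
\item In $D_p^\infty$ we have $\sum_{j\ge0}\PP(Y_j\le\ell)\le C\sqrt\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T_j$ be the number of steps in $j$ stages. Each step removes a marked vertex with probability at least $1/9$, so $\EE[T_{j+1}-T_j]\le18\,\EE Y_j$.

The probabilities \eqref{step} for $D_p^\infty$ add up to one. This shows that in $D_p$ the function $(h/z)(\ell)\asymp \ell^3$ of the half-perimeter of the main hole is a supermartingale. Hence $\EE Y_j\le Cp$ in $D_p$.

In $D_p^\infty$, Lemma \ref{perim}(i) gives $\EE Y_j^{3/2}\le y_j:=p^{3/2}+C\,\EE T_j$. Thus $y_{j+1}\le y_j+Cy_j^{2/3}$. It follows that $y_j^{1/3}\le\sqrt p+Cj$ and $\EE Y_j\le C(p+j^2)$.

(ii) A stage begun at half-perimeter $a$ must remove $2a$ vertices, and one step removes at most $C$ on average. So with probability at least $1/2$ the stage has at least $\lceil ca\rceil$ steps, and the first $\lceil ca\rceil$ of them start from half-perimeters at most $2a$. If $a\le\ell$, the stage therefore contributes at least $c$ to the expectation of $\sum_nL_n^{-1}\mathbf 1_{L_n\le2\ell}$. This expectation is at most $C\sqrt\ell$ by Lemma \ref{perim}(ii).
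\end{proof}

\subsection{Peeling along a simple random walk}\label{s:walk}

We use the algorithm of \cite[Section 1.4]{BC13}. While the walker is on the boundary of the explored region, we peel a boundary edge at its position. Otherwise we let it move. Let $n_k$ be the number of peeling steps made when it arrives at $P_k$, and put $K_k=Q_{n_k}$ and $p_k=L_{n_k}$. For $k\ge1$, the disk $K_k$ is the hull of the faces incident to the earlier positions of the walk.

The faces $f_n$ with $n_k<n\le n_{k+1}$ are incident to $P_k$. Given the past, their number is at least one and is dominated by a geometric variable of mean $9$. For any peeling process of $Q_\infty$, put
\[
R_n=\max\{\dgr(\rho,v):v\text{ is a vertex of one of }f_1,\dots,f_n\}.
\]
For the peeling along the walk we then have
\begin{equation}\label{compare}
R_k-2\le M_k\le R_{n_k},\qquad 1\le M_k\le2k,\qquad \PP(n_k>10k)\le e^{-ck}.
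\end{equation}

We will also need that
\begin{equation}\label{swallow}
\lim_{\varepsilon\to0}\liminf_{k\to\infty}\PP\big(\dgr(\rho,\partial K_k)\ge\varepsilon k^{1/3}\big)=1 .
\end{equation}
Indeed, by \cite[Theorem 1]{CM19}, $k$ steps of any filled-in edge-peeling in the sense of Budd reveal $\Hull(\varepsilon k^{1/3})$ with probability close to one, for small $\varepsilon$ and large $k$. Run that peeling along the same walk. It reveals only faces in the hull of the faces incident to the range. Each pioneer point therefore triggers at least one of its steps, and its first $k$ steps stay inside $K_k$.

\section{Constructions from labeled trees}\label{s:trees}

\subsection{The uniform infinite labeled tree}

The UIPQ can be built from a labeled tree with one spine \cite{CMM13}. The map and the tree have the same vertices, and the map has one edge $e_i$ for each corner $c_i$, $i\in\mathbb Z$, of the contour of the tree. Let $\mathcal T_r$ be the tree pruned at the first spine vertex with label $-r$, and let $\#\mathcal T_r$ be its number of vertices. We take the first three facts below from \cite[Sections 2 and 3]{BC13} and the last one from \cite[Proposition 2]{CM19}.

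\begin{enumerate}[(T1)]
\item The contour steps and the label increments are coded by an i.i.d.\ sequence indexed by $\mathbb Z$, whose shift re-roots the map. Hence $Q_\infty$ re-rooted at $e_i$, with a uniform orientation, is a UIPQ. By ergodicity of the shift, any function of $Q_\infty$ that is invariant under re-rooting is a.s.\ constant.
\item The tree $\mathcal T_{r}$ is a concatenation of $r$ independent copies of $\mathcal T_1$, and it contains the vertices of $\Hull(r-3)$. The ratios $\#\mathcal T_r/r^4$ are tight, and a.s.\ they are eventually at most $\log^Cr$.
\item Almost surely, the maximal degree of a vertex of $\Ball(r)$ is $O(\log r)$.
\item The variables $r^{-1}\max\{\dgr(\rho,v):v\in\Hull(r)\}$ are tight.
\end{enumerate}

\subsection{Large balls}

\begin{lemma}\label{fat}
For all $r\ge1$ and $x>0$ we have $\PP(|\Ball(r)|\ge xr^4)\le2e^{-cx}$.
\end{lemma}

\begin{proof}
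By monotonicity we may assume that $r$ is large. We use the Chassaing--Durhuus tree \cite{CD06}, whose labels are the distances to $\rho$; see \cite[Section 2.3]{LGM10}. Each face corresponds to a tree edge joining two of its vertices. So it suffices to bound the number $S$ of vertices with label at most $r$.

Put $w_l=2-4/((l+1)(l+2))$. The labels on the spine form a Markov chain $(Z_n)$ on $\{1,2,\dots\}$ with transitions $w_l^2d_{l'}/(12d_l)$ for $|l-l'|\le1$. Here $d_l/w_l$ is a polynomial of degree four with positive coefficients. A spine vertex with label $l$ carries two independent finite trees with positive labels and root label $l$. Each such tree with $n$ edges has probability $12^{-n}/w_l$.

Let $F_l$ be the expectation of $e^{\theta S}$ for one of these finite trees. Let $A(l,l')=w_lw_{l'}/12$ for $|l-l'|\le1$, and $A(l,l')=0$ otherwise. The row sums of $A$ are $w_l-1$. Decomposing at the root gives
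\begin{equation}\label{rec}
F_l=\frac{e^{\theta\mathbf 1_{l\le r}}}{1-(A(F-1))_l}.
\end{equation}
Set $u_l=\frac1{12}r^{1/2}(l+r)^{-5/2}$. Since $w$ increases and $u$ is decreasing and convex,
\[
(Au)_l\le(w_l-1)u_l+\tfrac13(u_{l+1}+u_{l-1}-2u_l)\le u_l\Big(1-\frac4{(l+r)^2}+\frac3{(l+r)^2}\Big).
\]
As $u_l\le\frac1{12}(l+r)^{-2}$, we get
\[
(1+u_l)\big(1-(Au)_l\big)\ge1+\frac{u_l}{2(l+r)^2}\ge e^{\theta\mathbf 1_{l\le r}}\qquad\text{for }\theta=cr^{-4}.
\]
Apply \eqref{rec} with $S$ restricted to the first $n$ generations. Induction on $n$ and monotone convergence give $F\le1+u$.

The drift of $(Z_n)$ at $l$ is positive and equivalent to $8/(3l)$. For large $r$ it is therefore at least $2/(l+r)$ for all $l$. By Taylor's formula, the function $r^{1/2}(l+r)^{-1/2}\le1$ decreases on average by at least $6u_l$ in one step from $l$. Hence $\EE\sum_n3u_{Z_n}\le1/2$ from any starting point. Expanding the product and using the Markov property, we obtain for the whole tree
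\[
\EE e^{\theta S}\le\EE\prod_n(1+u_{Z_n})^2\le\EE\prod_n(1+3u_{Z_n})\le\sum_{k\ge0}2^{-k}=2.\qedhere
\]
\end{proof}

\subsection{Small aperture}

The aperture of a map with a boundary is the largest distance between two boundary vertices. The next lemma supplies the shortcuts mentioned in the introduction.

\begin{lemma}\label{hub}
For every $\Lambda\ge1$ there is a constant $C$ such that the following holds for large integers $r$. Let $1\le N\le(\log r)^{2/3}$ and $p\le\Lambda Nr^2$, and fix a boundary arc $I$ of $D_p^\infty$ with at least $r^2/\Lambda$ edges. With probability at least $e^{-CN}$, the endpoints of the boundary edges outside $I$ are within distance $7r$ of each other.
\end{lemma}

\begin{proof}
Constants may depend on $\Lambda$. Let $q_0=\lceil4\Lambda Nr^2\rceil$, and let $q$ be uniform on $\{q_0,\dots,2q_0\}$. Consider the UIPQ with a general boundary of length $2q$. Curien and Miermont \cite{CMi15} build it by the successor rule from a uniform $\pm1$ bridge of length $2q$, whose down-steps carry independent labeled trees. One tree is infinite. The others are critical geometric Galton--Watson trees with uniform label increments.

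The bridge stays in $[-r,r]$ with probability at least $e^{-CN}$. In a finite tree, the labels relative to the root are all at least $-r$ with probability $w_{r+1}/2\ge1-2r^{-2}$. So all these events occur together with probability at least $e^{-CN}$. Each boundary vertex then has a label in $[-r,r]$, and it lies on the chain of successors of a corner at the root of a tree. All these chains pass through the first corner with label $-2r-1$ that follows the finite trees. Hence the aperture is at most $6r+2$.

The \emph{core} of this map is its infinite component with simple boundary. By the pruning decomposition of \cite[Section 4]{CMi15}, given that the core has half-perimeter $p'$, it is distributed as $D_{p'}^\infty$. The probability of this half-perimeter is
\[
\frac{\widetilde C_{p'}}{C_q}\,\frac q{p'}\,[x^{q-p'}]W(x)^{2p'},\qquad W(x)=\frac{(1-8x)^{3/2}-1+12x}{24x^2},
\]
where $\widetilde C_{p}\asymp\sqrt p\,(9/2)^p$ and $C_q\asymp\sqrt q\,8^q$. As $W(1/8)=4/3$, this probability is at most
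\[
C(q/p')^{1/2}\,\PP(p'+S_{2p'}=q).
\]
Here $S_n$ is a sum of $n$ independent variables with generating function $\frac34W(x/8)$. They have mean one and a finite moment of order $5/4$. For $p'<q_0/4$, the von Bahr--Esseen inequality gives $\PP(p'+S_{2p'}\ge q_0)\le Cq_0^{-1/4}$. Averaging over $q$ and summing over $p'$, we find that the core has half-perimeter less than $q_0/4$ with probability at most $Cr^{-1/2}$. This is negligible compared with $e^{-CN}$. The core is isometrically embedded, so there is $p'\in[q_0/4,2q_0]$ such that $D_{p'}^\infty$ has aperture at most $7r$ with probability at least $e^{-CN}$.

It remains to pass from $p$ to $p'\ge p$ by peeling, while keeping the edges outside $I$ on the boundary. Suppose that the complementary arc has $a$ edges, and let $b=\lfloor a/20\rfloor$. Peel the middle edge of this arc repeatedly, until $L$ has changed by at least $b$. By \eqref{ruin} and the monotonicity of $h$, the change is upwards with probability at least $h(b)/h(2b)\ge c$. In that case the arc always has at least $0.9a$ edges, and each step swallows at most $a/5$ edges besides the peeled one. So the protected edges are untouched, and the arc ends with $a+2b$ edges. After $O(1+\log N)$ such successes the chain has hit $p'$. We stop at that moment and apply the spatial Markov property.
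\end{proof}

\section{Geometric estimates}\label{s:geo}

\subsection{Growth near the boundary}

\begin{lemma}\label{collar}
Let $s\ge1$ be an integer. The expected number of faces at distance less than $s$ from the boundary is at most $Cps^2$ in $D_p$, and at most $C(ps^2+s^4)$ in $D_p^\infty$.
\end{lemma}

\begin{proof}
In $D_p$, run $s$ stages, then do the same in each side hole, and so on recursively. A face that is still in a main hole after $s$ stages is at distance at least $s$ from the boundary. So every face that we count is revealed in some generation. Let $V_g(p)$ be the expected number of those revealed in the first $g$ generations, with $V_0=0$. Suppose that $V_g(\ell)\le\Lambda\ell s^2$ for all $\ell$. By Lemma \ref{stages}(i),
\[
V_{g+1}(p)\le Cps\Big(1+\sum_{\ell\ge1}\ell^{-5/2}\min(\ell^2,\Lambda\ell s^2)\Big)\le C\sqrt\Lambda\,ps^2 .
\]
For large $\Lambda$ this is at most $\Lambda ps^2$, and the first bound follows by induction. In $D_p^\infty$, the first bound shows that each step of the first $s$ stages contributes at most $Cs$ on average. Apply Lemma \ref{stages}(i) again.
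\end{proof}

Taking $s=1$ and using invariance under re-rooting, we see that a given boundary vertex of $D_p$ has expected degree at most $C$.

\begin{lemma}\label{lowvol}
Let $s\ge1$, and let $x$ be a given boundary vertex of $D_p$ or $D_p^\infty$. The expected number of faces within distance $s$ of $x$ is at least $c\min(p^2,s^4)$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\min(s^2,p/10)\rfloor$. If $\ell<2$, the faces incident to $x$ suffice. Otherwise, always peel the edge of the main hole that begins $2\ell$ edges clockwise from $x$. Call a sequence of steps \emph{tame} if the half-perimeter stays within $\ell/10$ of $p$. Such steps keep $x$ on the boundary of the main hole. By the stable invariance principle, the first $k$ half-plane steps are tame with probability at least $1/2$ whenever $0\le k\le c\ell^{3/2}$.

With probability at least $c\ell^{-3/2}$, the next half-plane step puts $x$ on the boundary of a single side hole with half-perimeter in $(\ell,2\ell]$. These events are disjoint for different $k$, so their union has probability at least $c$. On it the ratios in \eqref{step} telescope to a quantity bounded below. The union therefore also has probability at least $c$ in $D_p$ and in $D_p^\infty$. Apply \eqref{GM} in the side hole.
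\end{proof}

\subsection{Tentacles}

\begin{lemma}\label{deep}
The probability $\pi(p,s)$ that $D_p$ has a face outside $B_s$ is at most $Cp^2s^{-4}$.
\end{lemma}

\begin{proof}
It suffices to treat powers of two, and we argue by induction. Let $(\ell_i)$ be the half-perimeters of the holes of $B_s$. Since $\EE|D_\ell|\ge c\ell^2$,
\[
\EE\sum_i\ell_i^2\le C\,\EE\big[|D_p|\,;\,\operatorname{diam}(D_p)\ge s\big].
\]
By tightness and uniform integrability, there is $\Lambda\ge1$ such that the right-hand side is at most $p^2/16$ whenever $p\le s^2/\Lambda$.

Suppose that $\pi(\ell,s)\le16\Lambda^2\ell^2s^{-4}$ for all $\ell$, which is trivially true for $s=1$. For $p\le s^2/\Lambda$ we get
\[
\pi(p,2s)\le\EE\sum_i\pi(\ell_i,s)\le16\Lambda^2p^2(2s)^{-4}.
\]
For larger $p$ this bound exceeds one.
\end{proof}

\subsection{Distance reached by a peeling}

\begin{proposition}\label{speed}
For every $p$, every peeling process of $D_p^\infty$ and all $n,\lambda\ge1$,
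\[
\PP\big(\text{some vertex of $f_1,\dots,f_n$ is at distance at least $\lambda n^{1/3}$ from the boundary}\big)\le Ce^{-c\lambda^{3/2}}.
\]
\end{proposition}

\begin{proof}
Let $\sigma_j$ be the first $n$ such that $f_n$ is not in $B_j$. We do not fill the finite holes of $B_j$, because the process may travel far inside them. Reveal $B_j$ first. Then run the peeling process until just before step $\sigma_j$, uncovering a finite hole of $B_j$ only when the process swallows it. This is an exploration. Let $\mathcal G_j$ be the information that it produces, together with the auxiliary randomness. The $\mathcal G_j$ form a filtration, and $\sigma_j$ is $\mathcal G_j$-measurable. We claim that there is $\delta>0$ such that, for all $j\ge0$ and $s\ge2$,
\begin{equation}\label{layer}
\PP(\sigma_{j+3s}-\sigma_j<m\mid\mathcal G_j)\le\tfrac12,\qquad\text{where } m=\lfloor\delta s^3\rfloor .
\end{equation}

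In Steps 1 and 2 everything is conditional on $\mathcal G_j$, and we study the $m$ steps $\sigma_j,\dots,\sigma_j+m-1$. We close trivial holes as soon as they appear. A remaining finite hole of half-perimeter one contains $D_1$ conditioned on an event of probability $1/4$, which affects only constants.

\emph{Step 1: few faces get closer.} Put $\Gamma_n=B_j\cup f_1\cup\dots\cup f_n$. Let $d_n(\varphi)$ be the minimum of $s$ and the distance from the face $\varphi$ to $\Gamma_n$, and set
\[
\Phi=\sum_\varphi\big(d_{\sigma_j-1}(\varphi)-d_{\sigma_j+m-1}(\varphi)\big).
\]
A step either leaves $\Gamma_n$ unchanged or peels an edge of one of its holes. That hole has not been uncovered, since the process never peels in a swallowed region.

Such a step lowers each $d_n(\varphi)$ by at most one. Suppose that it does lower $d_n(\varphi)$. Then $\varphi$ lies in a newly created hole, at distance less than $s$ from its boundary. Moreover, \emph{all} the boundary vertices of this hole that are nearest to $\varphi$ are new vertices of the peeled face. There are at most two new vertices. So if the hole has half-perimeter $\ell$, then for each face of the disk filling it, at most $2$ of the $2\ell$ rotations of this disk satisfy the last condition.

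By invariance under rotation and Lemma \ref{collar}, a new finite hole contributes at most $Cs^2$ to the expectation of $\Phi$. A new infinite hole contributes at most $C(s^2+s^4/\ell)$. The successive half-perimeters of the infinite hole of $\Gamma_n$, observed when that hole is peeled, evolve as the chain $L$. Lemma \ref{perim}(ii) therefore gives
\begin{equation}\label{Phi}
\EE\Phi\le Cms^2+Cs^4m^{1/3}\le C\delta^{1/3}s^5 .
\end{equation}

\emph{Step 2: crossing would bring many faces closer.} Fix $\varepsilon\in(0,1)$. By Lemma \ref{stages}(ii), we can choose a $\mathcal G_j$-measurable $s'\in[s,2s]$ with $\PP(Y_{j+s'}\le\varepsilon s^2)\le C\sqrt\varepsilon$. Now reveal $B_{j+s'}$ before running the $m$ steps. Say that a hole $H$ of $B_{j+s'}$ is \emph{entered} if one of these steps reveals a face of $H$. Write $\ell_H$ for its half-perimeter, and $x_H$ for an endpoint of the edge peeled at the first such step. Just before that step $H$ is unexplored, so its content has law $D_{\ell_H}$ or $D_{\ell_H}^\infty$.

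Every face of $H$ is at distance at least $s$ from $B_j$. If $H$ is entered, each of its faces within distance $s/2$ of $x_H$ contributes at least $s/2$ to $\Phi$. By Lemma \ref{lowvol} and \eqref{Phi},
\[
\EE\sum_{H\text{ entered}}\min(\ell_H^2s^{-4},1)\le Cs^{-5}\,\EE\Phi\le C\delta^{1/3}.
\]
If $\sigma_{j+3s}-\sigma_j<m$, then either the infinite hole is entered, or some entered finite hole is not exhausted by its own first $s$ layers. The first event has probability at most $C\sqrt\varepsilon+C\varepsilon^{-2}\delta^{1/3}$. By Lemma \ref{deep}, applied just before each entrance, the second has probability at most $C\delta^{1/3}$. Choosing $\varepsilon$ and then $\delta$ small proves \eqref{layer}.

\emph{Step 3: chaining.} We finish with the usual argument for exit times, as in \cite{BB89}. Let $r=\lambda n^{1/3}$. We may assume that $r\le n$, since otherwise the event is empty. Put $s=\lceil\Lambda\sqrt{n/r}\rceil$ and $k=\lfloor r/(7s)\rfloor$. We may assume that $k\ge1$, since otherwise $\lambda$ is bounded. Then $k\ge c\lambda^{3/2}$, and $mk\ge4n$ if $\Lambda$ is large.

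A vertex at distance at least $r$ from the boundary is not in $B_{3sk}$. The event in the statement thus implies $\sigma_{3sk}\le n\le mk/4$. By \eqref{layer}, $\sigma_{3sk}/m$ stochastically dominates a binomial variable with parameters $k$ and $1/2$. So the probability is at most $e^{-k/8}$.
\end{proof}

\subsection{Volume after peeling}

\begin{lemma}\label{bubbles}
Consider any peeling process and integers $n,s\ge1$. With probability at least $1-Ce^{-cn/s^3}$, the region $Q_n$ contains at least $cns$ faces within distance $s$ of $f_1\cup\dots\cup f_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{perim}(ii), at least $n/2$ of the steps start from a half-perimeter above $4s^2$, except with probability $Ce^{-cn/s^3}$. By \eqref{step} and \eqref{GM}, each such step has conditional probability at least $cs^{-3}$ of creating a side hole with half-perimeter in $[s^2,2s^2]$ that has $cs^4$ faces within distance $s$ of the peeled face. These holes are disjoint, and Chernoff's bound concludes the proof.
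\end{proof}

\section{Slow walks}\label{s:slow}

Let $X_{-1}$ be the other endpoint of the root edge, and regard this edge as a step from $X_{-1}$ to $X_0$. For $k\ge1$, let $\mathsf C_k$ be the disk $K_k$ together with the path of the walk from $X_{-1}$ until its arrival at $P_k$. Put $\F_k=\sigma(\mathsf C_k)$, and let $\F_0$ be trivial. Given $\F_k$, the exterior of $K_k$ has law $D_{p_k}^\infty$. This section proves the following estimate.

\begin{proposition}\label{slow}
There are a constant $C_0$ and a set $J\subset\mathbb N$ of positive lower density with the following property. Let $t=2^j$ with $j\in J$, let $1\le N\le\sqrt j$ be an integer, and let $G\in\F_{t/2}$ satisfy $\PP(G)\ge1/4$. Then
\[
\PP\big(G\cap\{M_{Nt/2}\le C_0t^{1/3}\}\big)\ge e^{-C_0N}.
\]
\end{proposition}

The concatenation below is in the spirit of Kesten's decomposition of self-avoiding bridges \cite{Kes63}, and of Duplantier's heuristic treatment of random walks on random surfaces \cite{Dup98}.

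\subsection{Gluing hulls}\label{s:glue}

Paths are sequences of edges, although we write only their vertices. For $\gamma=(\gamma_0,\dots,\gamma_m)$ put
\[
\omega(\gamma)=\prod_{i=1}^{m-1}\deg(\gamma_i)^{-1}.
\]
A \emph{configuration} is a finite disk $K$ with a path $\gamma$ of length $m\ge2$ such that:
\begin{itemize}
\item $\gamma_1,\dots,\gamma_{m-1}$ are inner vertices and $\gamma_m\in\partial K$;
\item every boundary edge belongs to a face incident to one of $\gamma_1,\dots,\gamma_{m-1}$.
\end{itemize}
Its \emph{size} is the number of $i\in[2,m]$ such that $\gamma_i$ lies on the boundary of the hull of the faces incident to $\gamma_1,\dots,\gamma_{i-1}$. These vertices and $\gamma_1$ are its pioneer points. If $K$ has half-perimeter $p$ and the size is $k$, then \eqref{count} gives
\begin{equation}\label{weight}
\PP\big(\mathsf C_k=(K,\gamma)\big)=w(K,\gamma)\frac{h(p)}{h(1)},\qquad\text{where } w(K,\gamma)=12^{-|K|}(9/2)^{p-1}\omega(\gamma).
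\end{equation}
The weight $w$ of a set of configurations is the sum of their weights.

Call a boundary vertex \emph{sharp} if it has degree three and its two neighbors along the boundary are distinct. We can create a sharp endpoint by \emph{capping}. Let $y=\gamma_m$. Glue a new quadrangle on each of the two boundary edges at $y$, so that these quadrangles share a new edge $yy'$, and extend the path to $y'$. This operation is injective. It raises the size and the half-perimeter by one, and it multiplies $w$ by
\begin{equation}\label{cap}
\frac1{32\,(\deg_K(y)+1)}.
\end{equation}
Among the old vertices, only $y$ and its two boundary neighbors change degree.

A \emph{link} is a configuration whose two endpoints are sharp, distinct, and not neighbors along the boundary. We also count as a link, of size zero, the disk made of two quadrangles sharing one edge, with this edge as its path. Its weight is given by the same formula.

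Let $b$ be a link, and let $a$ be a link or a configuration with a sharp final vertex. Define $ab$ by gluing the two boundary edges at the end of $a$ to the two boundary edges at the start of $b$, and concatenating the paths. The junction becomes an inner vertex of degree four. The result is a configuration with a sharp final vertex, and it is a link if $a$ is. This product is associative. The half-perimeter of $ab$ is the sum of the two half-perimeters minus two, so
\begin{equation}\label{product}
w(ab)=\tfrac1{18}\,w(a)w(b).
\end{equation}
Once the path has left the first inner vertex of $b$, its hull in $ab$ is the union of the disk of $a$ and its hull in $b$. Hence
\begin{equation}\label{sizes}
\size(a)+\size(b)\le\size(ab)\le\size(a)+\size(b)+1 .
\end{equation}
For the same reason, if both sizes are positive, every pioneer point of $ab$ is a pioneer point of $a$ or of $b$.

\begin{lemma}\label{cancel}
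If $ab=a'b'$, then either $(a,b)=(a',b')$, or one of $a,a'$ is the product of the other with a link.
\end{lemma}

\begin{proof}
At a junction, the two edges not used by the path form a crosscut of the disk, and this crosscut separates the two factors. So the junction time determines the factorization.

Suppose that the junction times are $i<i'$. The two crosscuts have no common edge and can meet only at their endpoints. The region between them is a disk. In it, $\gamma_i$ and $\gamma_{i'}$ are sharp and are not boundary neighbors, and the intermediate path vertices are inner. The other vertices $\gamma_l$ with $1\le l\le m-1$ are inner vertices of $a$ or $b'$. Thus every boundary edge of the middle disk lies on one of its faces incident to $\gamma_i,\dots,\gamma_{i'}$.

If $i'=i+1$, the middle disk is therefore the link of size zero. Otherwise its faces at $\gamma_i$ and $\gamma_{i'}$ are also incident to $\gamma_{i+1}$ and $\gamma_{i'-1}$ respectively, and it is again a link.
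\end{proof}

\subsection{Keeping the starting point exposed}

For $k\ge1$ put
\[
A_k=\{X_{-1}\text{ is a sharp boundary vertex of }K_k\},\qquad u(k)=\PP(A_k).
\]
The events $A_k$ decrease. As long as they hold, the two boundary edges at $X_{-1}$ do not change. We need only a crude lower bound on $u$. It rests on the time reversal between pioneer points and non-disconnection, which was noted in \cite{BC13} and used in \cite{CM18}.

\begin{lemma}\label{exposed}
For all large $k$ we have $u(k)\ge k^{-1/2}$.
\end{lemma}

\begin{proof}
Let $r$ be a large integer and $\varepsilon=1/100$.

\emph{Step 1: an annulus of conductance at least $1/4$.} The rescaled UIPQ converges in the local Gromov--Hausdorff sense to the Brownian plane, which is a boundedly compact geodesic space homeomorphic to $\mathbb R^2$ \cite{CLG14}. Transport a square to the Brownian plane by a homeomorphism, and prolong two adjacent sides to half-lines. Each of the other two sides is at positive distance from the half-line opposite to it. Approximate the sides, and long initial parts of the half-lines, by paths in $Q_\infty$. By (T4), the latter can be continued to infinity outside a large ball.

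We obtain a constant $\Lambda$ such that, for large $r$, the following holds with probability at least $3/4$. There is a closed path within distance $\Lambda r$ of $\rho$, made of four consecutive arcs $S_1,S_2,S_1',S_2'$, such that $S_i'$ lies in an infinite connected set at distance at least $r$ from $S_i$, for $i=1,2$.

Let $W_i$ be the finite set of vertices that are not joined to infinity by a path staying at distance at least $r$ from $S_i$. Let $g_i$ equal $1$ on $S_i$, vanish off $W_i$, and be harmonic elsewhere. We use the classical length--area argument. Extend $(g_1,g_2)$ linearly along edges, and then continuously to each face with values in the convex hull of the images of its vertices. The image of the closed path winds once around the boundary of $[0,1]^2$. The path is contractible, so the images of the faces cover the square.

The image of a face has area at most the product of the oscillations of $g_1$ and $g_2$ on it. This is at most the sum of $|\nabla g_1|^2+|\nabla g_2|^2$ over its four sides. Summing over faces shows that one of $g_1,g_2$ has Dirichlet energy at least $1/4$. Denote the corresponding sets by $S$ and $W$.

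Call \emph{crossing} a path from $S$ to the complement of $W$ whose intermediate vertices lie in $W\setminus S$. The energy is the effective conductance between these sets, so
\[
\sum_{\gamma\text{ crossing}}\omega(\gamma)\ge\tfrac14 .
\]
Let $\mathcal E$ be the set of edges $e_i$ with $|i|\le r^{4+\varepsilon}$, taken with both orientations. The set $W$ lies in $\Hull((\Lambda+2)r)$. By (T2)--(T4), except on an event of vanishing probability, all edges touching $W$ belong to $\mathcal E$ and their endpoints have degree at most $\log^2r$.

\emph{Step 2: crossings have many pioneer points.} Put $k=\lfloor r^{3-\varepsilon}\rfloor$ and $\ell=r^{2-\varepsilon}$. Consider a walk whose step from $X_{-1}$ to $X_0$ is a given oriented edge $e$. Call it \emph{bad} if one of $P_0,\dots,P_k$ is at distance at least $r-3$ from $X_0$, or if fewer than half of $p_1,\dots,p_k$ are at least $\ell$. For the root edge, this has probability at most $C\exp(-cr^{\varepsilon/2})$, by Proposition \ref{speed}, \eqref{compare} and Lemma \ref{perim}(ii). By (T1), with probability tending to one, the probabilities of being bad given $Q_\infty$ add up to at most $1/8$ over $e\in\mathcal E$.

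Every crossing has a pioneer point at distance at least $r-2$ from $S$. Otherwise the boundary of its hull would be within distance $r-1$ of $S$, and its last vertex would lie in $W$. This pioneer point is at distance at least $r-3$ from $\gamma_1$. So if a walk follows a crossing and is not bad, then it finds $P_1,\dots,P_k$ during the crossing.

Call an initial segment of a crossing \emph{good} if it ends at a pioneer point $P_i$ with $p_i\ge\ell$. The crossings with at least $k/2$ good segments have total $\omega$-weight at least $1/8$. The crossings extending a given segment $\eta$ have total $\omega$-weight at most $\omega(\eta)$. Hence, with probability at least $1/2$, all the properties above hold and
\begin{equation}\label{segments}
\sum_{\eta\text{ good}}\omega(\eta)\ge k/16 .
\end{equation}

\emph{Step 3: time reversal.} For a walk started with the edge $e$, stop at the first $n$ such that the hull of the faces incident to $X_0,\dots,X_n$ has half-perimeter at least $\ell$. Let $V_e$ be the probability, given $Q_\infty$, that $X_{-1}$ is then on the boundary of this hull and has degree at most $\log^2r$ in it.

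A walk that follows a good segment $\eta$ backwards realizes this event. Given its first edge, it does so with probability $\omega(\eta)$. Reversed segments end at their first visit to $S$, so those with the same first edge give disjoint events. Thus \eqref{segments} implies $\sum_{e\in\mathcal E}V_e\ge k/16$. By (T1), the root edge satisfies $\EE V_e\ge cr^{-1-2\varepsilon}$.

The probability of a given stopped hull and path is again given by the formula in \eqref{weight}, with one factor $1/\deg$ for each random step. Cap the path at its \emph{initial} vertex, and re-root at the new edge. By \eqref{cap}, the probability is multiplied by at least $c\log^{-2}r$. Distinct stopped paths give disjoint events, because we recover the original by dropping the first step and applying the stopping rule. After capping, the initial vertex is sharp and the half-perimeter exceeds $\ell$. Therefore
\[
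\PP(\text{for some $i$, $A_i$ holds and }p_i\ge\ell)\ge r^{-1-3\varepsilon}.
\]
By Lemma \ref{perim}(iii) and \eqref{compare}, the probability that $p_i\ge\ell$ for some $i\le r^{3-2\varepsilon}$ decays faster than any power of $r$. So $u(\lfloor r^{3-2\varepsilon}\rfloor)\ge\frac12r^{-1-3\varepsilon}$, and the lemma follows by monotonicity.
\end{proof}

We can now choose the scales. The sequence $b_j=2^{3j/5}u(2^j)$ satisfies $b_{j+1}\le2^{3/5}b_j$, and $b_j\ge2^{j/10}$ for large $j$. The indices $j$ at which $b_j=\max_{i\le j}b_i$ therefore have lower density at least $1/6$. Let $J$ be the set of these indices, with finitely many small ones removed. For $t=2^j$ with $j\in J$,
\begin{equation}\label{goodscale}
u(t)\ge t^{-1/2}\qquad\text{and}\qquad u(k)\le2\,(t/k)^{3/5}u(t)\quad\text{for }1\le k\le t.
\end{equation}

\subsection{Regular hulls}

At these scales, conditioning on $A_k$ does not distort the hull much. Given $t$ and $\Lambda$, call $\mathsf C_k$ \emph{regular} if
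\[
\Lambda^{-1}t^{2/3}\le p_k\le\Lambda t^{2/3},\qquad \deg_{K_k}(P_k)\le\Lambda,\qquad \max_{i\le k}\dgr(P_i,\partial K_k)\le\Lambda t^{1/3}.
\]
This property depends only on $\mathsf C_k$, since a shortest path to $\partial K_k$ stays in $K_k$.

\begin{lemma}\label{regular}
There is a constant $\Lambda$ with the following property. Let $t=2^j\ge2$, and let $E_k\in\F_k$ be decreasing events. Put $\pi=\PP(E_t)$. Assume that $\pi\ge1/t$ and that $\PP(E_k)\le4(t/k)^{3/5}\pi$ for $1\le k\le t$. Then
\[
\sum_{t/2\le k<t}\PP(E_k,\ \mathsf C_k\text{ is regular})\ge t\pi/4 .
\]
\end{lemma}

\begin{proof}
Without the regularity condition, the sum is at least $t\pi/2$. We show that each way of failing contributes an arbitrarily small multiple of $t\pi$ when $\Lambda$ is large. Let $E_0$ be the sure event, and note that $\sum_{k=0}^t\PP(E_k)\le Ct\pi$.

\emph{Perimeter.} Lemma \ref{perim}(i) gives $\EE[p_{k+1}^{3/2}-p_k^{3/2}\mid\F_k]\le C$. Hence $\EE[p_k^{3/2};E_k]\le Ct\pi$ for $k\le t$, and large perimeters contribute at most $C\Lambda^{-3/2}t\pi$. By Lemma \ref{perim}(ii), applied given $\F_{t/2}$, small perimeters contribute at most
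\[
\PP(E_{t/2})\,\Lambda^{-1}t^{2/3}\cdot Ct^{1/3}\le C\Lambda^{-1}t\pi.
\]

\emph{Degree.} Put
\[
\Delta_k=\sum_{v\in\partial K_k}\deg_{K_k}(v)+\sum_{i<k}\deg_{K_i}(P_i).
\]
In one peeling step, a vertex that remains on the boundary gains degree only if it belongs to the peeled face. The gain comes from that face and from the side holes. By the remark after Lemma \ref{collar}, its expectation is bounded. Since $P_k\notin\partial K_{k+1}$, we get $\EE[\Delta_{k+1}-\Delta_k\mid\F_k]\le C$. Large degrees thus contribute at most $\Lambda^{-1}\EE[\Delta_t;E_{t/2}]\le C\Lambda^{-1}t\pi$.

\emph{Distance.} Let $H_i$ be the largest distance to $\partial K_{2^i}$ of a vertex of a face peeled between the arrivals at $P_{2^i}$ and $P_{2^{i+1}}$. For $\lambda\ge1$, there are more than $10\lambda2^i$ such faces with conditional probability at most $Ce^{-c\lambda}$. Proposition \ref{speed}, applied outside $K_{2^i}$, then gives
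\[
\PP(H_i\ge\lambda2^{i/3}\mid\F_{2^i})\le Ce^{-c\lambda}.
\]
We have $M_t\le2+\sum_{i<j}H_i$. Taking $\lambda=x2^{(j-i)/6}$ with $x\ge1$, we obtain
\[
\PP(E_{t/2},\ M_t>Cxt^{1/3})\le C\pi\sum_{i<j}2^{3(j-i)/5}\exp\big(-cx2^{(j-i)/6}\big).
\]
This is a small multiple of $\pi$ when $x$ is large. Finally, $\dgr(P_i,\partial K_k)\le2M_t$ for $i\le k\le t$, because $P_k\in\partial K_k$.
\end{proof}

\subsection{A chain of hulls}

\begin{proof}[Proof of Proposition \ref{slow}]
We first define the pieces. Let $\mathcal I$ be the set of configurations obtained by capping the regular values of $\mathsf C_k$, $t/2\le k<t$, for which $G$ holds. Apply Lemma \ref{regular} with $E_k=G$ for $k\ge t/2$, and with the sure event for smaller $k$. By \eqref{weight} and \eqref{cap},
\[
w(\mathcal I)\ge ct^{2/3}.
\]
Let $\mathcal L$ be obtained by capping the regular values of $\mathsf C_k$, $t/2\le k<t$, for which $A_k$ holds and $P_k$ is neither $X_{-1}$ nor one of its two boundary neighbors. Its elements are links. Pioneer points are distinct, so the last requirement excludes at most three values of $k$, and it costs at most $3u(t/2)$ in the sum of Lemma \ref{regular}. That lemma applies to $E_k=A_k$ by \eqref{goodscale}, and it gives
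\[
w(\mathcal L)\ge ct^{2/3}u(t).
\]
All elements of $\mathcal I$ and $\mathcal L$ have size in $(t/2,t]$.

Let $U$ be one plus the total weight of the links of size at most $t$. We use \eqref{weight}, then Cauchy--Schwarz and Lemma \ref{perim}(ii) on each dyadic interval, and finally \eqref{goodscale}:
\[
U\le C+C\sum_{k\le t}\EE[p_k^{-1/2};A_k]\le C+C\sum_{i\le j}2^{2i/3}u(2^i)\le Ct^{2/3}u(t).
\]
Thus $w(\mathcal L)\ge cU$.

Let $\mathcal I_0$ consist of the elements of $\mathcal I$ that are not the product of another element of $\mathcal I$ with a link. Define $\mathcal L_0\subset\mathcal L$ in the same way. By \eqref{sizes}, every element of $\mathcal I\setminus\mathcal I_0$ is the product of an element of $\mathcal I_0$ with a link of size at most $t$, and likewise for $\mathcal L$. So \eqref{product} gives
\[
w(\mathcal I_0)\ge ct^{2/3}/U\qquad\text{and}\qquad w(\mathcal L_0)\ge w(\mathcal L)/U\ge c .
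\]
Consider the set of chains
\[
\mathcal X=\{a\,b_1\cdots b_N\,b:\ a\in\mathcal I_0,\ b_1,\dots,b_N\in\mathcal L_0,\ b\in\mathcal L\}.
\]
By Lemma \ref{cancel}, a chain determines $a$, then $b_1$, and so on. The factors $U$ for the first and last pieces cancel, and we get
\[
w(\mathcal X)\ge c^{N+1}t^{2/3}.
\]
A chain has half-perimeter between $ct^{2/3}$ and $CNt^{2/3}$, and size at most $(N+2)(t+1)$. Hence \eqref{weight} yields
\[
\sum_{k\le(N+2)(t+1)}\PP(\mathsf C_k\in\mathcal X)\ge c^{N+2}\,t .
\]
So there is a deterministic $k$ with $\PP(\mathsf C_k\in\mathcal X)\ge e^{-CN}$. On this event $G$ holds.

Condition on a value of $\mathsf C_k$ in $\mathcal X$. Apply Lemma \ref{hub} to the exterior of $K_k$, with $r=\lceil t^{1/3}\rceil$ and with $I$ the part of the boundary that comes from the last link $b$. With conditional probability at least $e^{-CN}$, the rest of the boundary has diameter at most $7r$ in $Q_\infty$.

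Each of $P_0,\dots,P_{Nt/2}$ is a pioneer point of one of the pieces $a,b_1,\dots,b_N$. By regularity, it is within distance $Cr$ of the boundary of that piece. A boundary vertex of such a piece either is an endpoint of a boundary edge outside $I$, or is a junction adjacent to such an endpoint. All these pioneer points are therefore within distance $Cr$ of $P_0=\rho$.
\end{proof}

\section{Remaining proofs}\label{s:proofs}

\subsection{Tail estimates}

\begin{proof}[Proof of Theorem \ref{tails}]
We prove (i)--(iii) for $R_n$, for an arbitrary peeling process of $Q_\infty$. They pass to $M_n$ by \eqref{compare}. For (i), this uses that we may assume $\lambda\le2n^{2/3}$, so that the error $e^{-cn}$ is absorbed in the bound.

(i) This is Proposition \ref{speed} with $p=1$.

(ii) Suppose that $R_n<r-3$. Then $Q_n\subset\Hull(r-3)$. A disk has fewer faces than vertices, so (T2) gives
\begin{equation}\label{tube}
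R_n<r-3\quad\Longrightarrow\quad|Q_n|\le\#\mathcal T_r .
\end{equation}
Choose $C_1$ such that $\PP(\#\mathcal T_s\le C_1s^4)\ge1/2$ for all $s\ge1$. For integers $1\le s\le r$, cutting the tree into $\lceil r/s\rceil$ independent pieces gives
\[
\PP(\#\mathcal T_r\le2C_1rs^3)\ge4^{-r/s}.
\]
Take $r=\lceil\lambda n^{1/3}\rceil+5$ and $s=\lfloor\sqrt{n/(\Lambda r)}\rfloor$. For $1\le\lambda\le cn^{2/3}$ we have $1\le s\le r$ and $r/s\le C\lambda^{3/2}$. Since $n\ge\Lambda rs^2$, Lemma \ref{bubbles} shows that for large $\Lambda$
\[
\PP(|Q_n|\le2C_1rs^3)\le\tfrac12\,4^{-r/s}.
\]
By \eqref{tube}, $\PP(R_n\ge r-3)\ge\frac12\,4^{-r/s}$.

(iii) Let $r\ge1$ be an integer. If $R_n\le r$, then the faces given by Lemma \ref{bubbles} with $s=r$ lie in $\Ball(2r+1)$. By Lemma \ref{fat},
\[
\PP(R_n\le r)\le Ce^{-cn/r^3}+\PP\big(|\Ball(2r+1)|\ge cnr\big)\le Ce^{-cn/r^3}.
\]

The last assertion of the theorem is Proposition \ref{slow} with $G$ the sure event.
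\end{proof}

\subsection{Laws of the iterated logarithm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha$ and $\beta$ be the upper and lower limits in the statement, which are a priori random. Apply Theorem \ref{tails}(i) and (iii) along $n=2^j$, with $\lambda=\Lambda(\log j)^{2/3}$ and $\lambda=\Lambda(\log j)^{1/3}$ respectively. The Borel--Cantelli lemma and the monotonicity of $M_n$ give $\alpha\le C$ and $\beta\ge c$ almost surely.

\emph{The limits are deterministic.} The UIPQ is recurrent \cite{GN13}. After the first return to $X_0$, the walk and its shift by one step have the same range. From then on they have the same pioneer points. Their sequences $(M_n)$ thus eventually differ only by a fixed shift of the index and a bounded term, so $\alpha$ and $\beta$ are shift invariant.

Bounded harmonic functions on a recurrent graph are constant. Hence, given $Q_\infty$, the variables $\alpha$ and $\beta$ are a.s.\ constant and do not depend on the starting vertex. By (T1) they are deterministic.

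\emph{Positivity of $\alpha$.} For large $j$ put
\[
r_j=\lceil e^{j^2}\rceil,\qquad N_j=\lfloor\tfrac12\log j\rfloor,\qquad s_j=\lceil r_j/N_j\rceil,\qquad m_j=\Lambda N_js_j^3,
\]
where $\Lambda$ is a large integer. By (T2), the events
\[
\{\#\mathcal T_{r_j}-\#\mathcal T_{r_{j-1}}\le C_1N_js_j^4\}
\]
are independent and have probability at least $2^{-N_j}\ge j^{-1/2}$. So infinitely many of them occur. Also $\#\mathcal T_{r_{j-1}}=o(s_j^4)$ almost surely.

For large $\Lambda$, Lemma \ref{bubbles} and the Borel--Cantelli lemma give $|Q_{m_j}|>2C_1N_js_j^4$ for all large $j$. By \eqref{tube} and \eqref{compare}, we have $M_{m_j}\ge r_j-5$ infinitely often. Since $r_j\asymp m_j^{1/3}N_j^{2/3}$ and $N_j\asymp\log\log m_j$, we get $\alpha>0$.

\emph{Finiteness of $\beta$.} Let $j_i$ be the element of $J$ of rank $i^2$. Then $j_i\asymp i^2$ and $j_{i+1}-j_i\ge2i$. For large $i$ put
\[
t_i=2^{j_i},\qquad N_i=\lfloor C_0^{-1}\log i\rfloor,\qquad m_i=N_it_i/2,\qquad E_i=\{M_{m_i}\le C_0t_i^{1/3}\}.
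\]
Then $N_i\asymp\log\log m_i$, so $\beta<\infty$ whenever infinitely many $E_i$ occur. Let
\[
S_i=\{\dgr(\rho,\partial K_{t_i/2})>C_0t_{i-1}^{1/3}\}\in\F_{t_i/2}.
\]
By \eqref{swallow}, $\PP(S_i)\to1$. On $S_i$, the disk $K_{t_i/2}$ contains all paths of length at most $C_0t_{i-1}^{1/3}$ from $\rho$. As $m_{i-1}\le t_i/2$, the configuration $\mathsf C_{t_i/2}$ then determines all the earlier events $E_l$. So, for fixed large $i_0$ and $i>i_0$,
\[
G_i=S_i\cap\bigcap_{i_0\le l<i}E_l^c\ \in\ \F_{t_i/2}.
\]
Suppose that with probability at least $1/2$ no $E_l$ with $l\ge i_0$ occurs. Then $\PP(G_i)\ge1/4$ for large $i$, and Proposition \ref{slow} gives $\PP(G_i\cap E_i)\ge1/i$. This is impossible, because the events $G_i\cap E_i$ are disjoint. Letting $i_0\to\infty$, we see that infinitely many $E_i$ occur with probability at least $1/2$. Since $\beta$ is deterministic, it is finite.
\end{proof}

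\section{Comments and questions}\label{s:comments}

\subsection{Peeling}

Three of the four almost sure bounds did not use the walk. For every peeling process of the UIPQ, the same proofs give almost surely
\[
c\le\limsup_{n\to\infty}\frac{R_n}{n^{1/3}(\log\log n)^{2/3}}\le C
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{R_n}{n^{1/3}(\log\log n)^{-1/3}}\ge c ,
\]
with constants independent of the algorithm. This covers, for instance, percolation explorations and Eden growth. Section \ref{s:slow} relies on the product form and the reversibility of the path weights. We do not know whether the lower limit is finite for every algorithm.

\subsection{Scales and constants}

We have matched Theorem \ref{tails}(iii) only at the scales in $J$, which is enough for Theorem \ref{main}. The restriction comes solely from \eqref{goodscale}. The KPZ heuristics of \cite{BC13} suggest that $u(k)\asymp k^{-1/3}$, and this estimate would give the matching bound at all large scales.

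Our argument does not identify $\alpha$ and $\beta$. Do they have closed forms?

\end{document}
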